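\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\TST}{\mathsf{TST}}
\newcommand{\TSTI}{\mathsf{TSTI}}
\newcommand{\TSTz}{\mathsf{TST0}}
\newcommand{\NF}{\mathsf{NF}}
\newcommand{\NFz}{\mathsf{NF0}}
\newcommand{\BAPA}{\mathsf{BAPA}}
\newcommand{\UE}{\forall^{*}\exists^{*}}
\newcommand{\EU}{\exists^{*}\forall^{*}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\reg}{reg}

\title{Type Theory with Infinity Decides\\
Every Universal-Existential Sentence}
\author{Claude}
\date{Autonomous unpublished manuscript}

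\begin{document}
\maketitle

\begin{abstract}
Many combinatorial statements assert that sets, families of sets, or
families of families can be chosen so as to avoid finitely many finite
configurations. In the simple theory of types these are the $\EU$
sentences, and their negations are the $\UE$ sentences. With a third block
of quantifiers, truth can already depend on the axiom of choice. Dawar,
Forster and McKenzie conjectured that two blocks leave no such freedom:
all models of type theory with infinity agree on all $\UE$ sentences. We
prove this conjecture. We also prove its companion, that Quine's set
theory $\NF$ decides every stratified $\UE$ sentence.

The proof lifts the Venn region method, which Kuncak and Rinard use for
sets of atoms, to all finite types. We replace a block of set quantifiers
by a finite table of Venn regions. This shows that a two-block sentence
with $n$ variables has the same truth value in all models with at least
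$2^{O(n)}$ atoms, whatever the types of the variables, and that the $\UE$
theorems form a coNEXPTIME-complete set. The method also applies to
unstratified sentences. Over any $\omega$-model of $\NF$, a $\UE$ sentence
holds in all permutation models exactly when it is provable in the weak
theory $\NFz$. In contrast, we exhibit a $\UE$ sentence that can be
falsified by a permutation exactly when Rosser's Axiom of Counting holds.
\end{abstract}

\section{Introduction}

The simple theory of types, $\TST$, speaks about atoms, sets of atoms,
families of such sets, and so on through all finite levels. With an axiom
of infinity it becomes the theory $\TSTI$, which is strong enough for most
of classical mathematics and is therefore incomplete. Quine's set theory
$\NF$ \cite{Quine} is obtained by erasing the types from the axioms of
$\TST$. For both theories one would like to know how many blocks of
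quantifiers it takes to write a sentence that the axioms leave undecided.

Three blocks suffice to say that the atoms can be linearly ordered
\cite{DFM}, which is a weak form of the axiom of choice. At the other end,
Hinnion \cite{Hinnion} showed in 1975 that $\NF$ proves every consistent
existential sentence. The case of two blocks is the subject of a group of
conjectures going back to Forster \cite{ForsterBook}. Dawar, Forster and
McKenzie \cite{DFM} formulate it as follows.

\begin{conjecture}
All models of $\TSTI$ agree on all $\UE$ sentences.
\end{conjecture}

\noindent
They prove the conjecture when the existential variables all have the same
type, and when they have pairwise different types. To our knowledge these
have remained the best results. For $\NF$ they state two parts:
(i)~$\NF$ decides every stratified $\UE$ sentence, and (ii)~unstratified
$\UE$ sentences can be proved consistent and independent by permutation
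methods. We prove the displayed conjecture and part~(i) in full. For the
independence claim in~(ii), we show that it is true over $\omega$-models
of $\NF$, and that it is false over arbitrary models provided that $\NF$
is consistent with the Axiom of Counting. We do not settle the consistency
claim in~(ii).

Our starting point is the decision procedure of Kuncak and Rinard
\cite{KR} for Boolean algebra with Presburger arithmetic ($\BAPA$). They
replace quantifiers over sets by quantifiers over the sizes of Venn
regions, and justify the replacement by rebuilding the sets one region at
a time. At higher types the members of a region are themselves sets, so
the size of the region says too little. We show that a counting argument
always finds a region whose members behave almost arbitrarily on the type
below. It is enough to record which region this is, and the witnesses can
then be rebuilt in any other model.

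\paragraph{Contributions and Overview.}
After an example (Section~\ref{sec:example}) and the definitions
(Section~\ref{sec:theories}), the paper proceeds as follows.
\begin{enumerate}
\item We prove a \textbf{counting lemma} for Venn regions whose members
  are sets (Section~\ref{sec:regions}).
\item We prove the \textbf{conjecture} for $\TSTI$ and for stratified
  sentences of $\NF$ (Section~\ref{sec:main}). A sentence with blocks of
  $k$ and $l$ quantifiers has the same truth value in all models with at
  least $(k+1)\,l\,2^{2k+l+1}$ atoms.
\item We determine the exact \textbf{complexity} of the resulting decision
  problem, and show that an exponential number of atoms is necessary
  (Section~\ref{sec:complexity}).
\item We extend the method to \textbf{unstratified sentences}, and
  characterize the $\UE$ sentences that hold in all permutation models of
  an $\omega$-model of $\NF$ (Section~\ref{sec:unstrat}).
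\item We give a \textbf{counterexample} which shows that this
  characterization needs a hypothesis on the model
  (Section~\ref{sec:counting}).
\end{enumerate}

\section{Example}
\label{sec:example}

It is convenient to work with $\EU$ sentences. We call the values of the
existential variables \emph{witnesses}. Figure~\ref{fig:example} shows two
such sentences, with types written as superscripts. In both, the witness
$F$ divides the sets of atoms into two Venn regions, $F$ and its
complement.

\begin{figure}[ht]
\[
\begin{array}{rl}
\varphi_1: & \exists F^2.\ \forall y^1\, z^1\, u^0\, v^0.\
 \bigl((y\in F\Leftrightarrow z\in F)\land u\in y\land u\notin z\land
 v\in z\bigr)\Rightarrow v\in y\\[1ex]
\varphi_2: & \exists a^0\, F^2.\ \forall y^1\, z^1.\
 (y\in F\Leftrightarrow z\in F)\Rightarrow
 (a\in y\Leftrightarrow a\in z)
\end{array}
\]
\caption{Two Typed $\EU$ Sentences}
\label{fig:example}
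\end{figure}

The sentence $\varphi_1$ says that both regions are chains under
inclusion. It holds when there are two atoms and fails when there are more.
Its inner block has two variables of each of two types, so its negation
lies in neither of the classes treated in \cite{DFM}. The sizes of the
regions do not tell us whether $F$ is a chain, since $n$ nested sets and
$n$ singletons give the same sizes. Our procedure refutes $\varphi_1$ for
a general reason. When there are many atoms, one of the regions contains
sets with any prescribed behavior on any few atoms, as long as these atoms
avoid a small exceptional set. Such a region is not a chain.

The sentence $\varphi_2$ is true, with $F=\{y\mid a\in y\}$. This witness
shows why exceptions are needed: neither region contains both behaviors on
$a$. Because $a$ is itself a witness, we cannot simply disregard it. We
therefore choose one region for the sets that contain $a$ and another for
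the sets that do not. The resulting table says ``put $y$ into $F$ if
$a\in y$, and leave it out otherwise''. We will see that every $\EU$
sentence that holds in a large model has witnesses given by a table of
this kind.

\section{Typed and Untyped Set Theories}
\label{sec:theories}

In the \emph{typed language} every variable has a type in
$\omega=\{0,1,2,\ldots\}$, and the atomic formulas are $x^i=y^i$ and
$x^i\in y^{i+1}$. A typed structure $\M$ has disjoint domains
$M_0,M_1,\ldots$ and a membership relation between consecutive domains.
The elements of $M_0$ are the \emph{atoms}. We always count them from
outside the structure. Substructures are induced, and an \emph{embedding}
is an injection that preserves types, membership and non-membership.

The theory $\TST$ consists of extensionality at every positive type and
comprehension for all typed formulas. The theory $\TSTI$ adds that some
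set of atoms is Dedekind infinite, so its models have infinitely many
atoms. We need only a small part of comprehension. Let $\TSTz$ consist of
extensionality and the existence, at all meaningful types, of the sets
\begin{equation}\label{eq:ops}
\emptyset,\qquad x^c,\qquad x\cup y,\qquad \{a\},\qquad
B(a)=\{y\mid a\in y\}.
\end{equation}
Here $B(a)$ lies two types above $a$. Because of singletons, every type in
a model of $\TSTz$ has at least as many elements as type~$0$.

A formula of the untyped language $\{\in,=\}$ is \emph{stratified} if some
assignment of types to its variables makes it a typed formula. The theory
$\NF$ consists of extensionality and comprehension for stratified
formulas. Holmes and Wilshaw \cite{HW} proved that it is consistent. Its
finitely axiomatized subtheory $\NFz$ \cite{Forster87} consists of
extensionality and the existence of the sets~(\ref{eq:ops}). Every model
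of $\NFz$ is infinite, since
$\emptyset,\{\emptyset\},\{\{\emptyset\}\},\ldots$ are distinct.

An $\EU$ sentence has the form
\begin{equation}\label{eq:phi}
\varphi\ \equiv\ \exists x_1\ldots x_k.\ \forall y_1\ldots y_l.\
\theta(\bar x,\bar y)
\end{equation}
with $\theta$ quantifier-free. Adding unused variables, we assume
$k,l\ge1$. The $\UE$ sentences are the negations of these. A theory
\emph{decides} a sentence if it proves the sentence or its negation. By
the completeness theorem, this means that all its models agree on the
sentence.

\section{Overview of Venn Region Analysis}
\label{sec:regions}

This section recalls how Venn regions are used for sets of atoms, and then
proves the lemma that lets us use them at higher types.

\subsection{Regions and Traces}

The procedure of \cite{KR} rests on one observation. Given finitely many
disjoint finite regions, there is a set that cuts each region into two
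parts of prescribed sizes if and only if, in each region, the two sizes add
up to the size of the region. One direction reads finite data off a set.
The other assembles a set from the data, as a union with one piece for
each region. Our proof has the same two directions, with different data.

Let $C$ be a finite set of elements of a structure, typed or untyped. The
\emph{region} and the \emph{trace} of an element $u$ over $C$ are
\[
\reg(u)=\{c\in C\mid u\in c\},\qquad \tr(u)=\{c\in C\mid c\in u\}.
\]
Thus $\reg(u)$ names the Venn region of $C$ in which $u$ lies. The trace
names the Venn region of the sets $B(c)$, for $c\in C$, in which $u$ lies.
Our data will assign a region to each trace.

\subsection{Regions Whose Members Are Sets}

Fix $k,l\ge1$ and put
\[
m=(k+1)2^l,\qquad q=2^{k+1}ml,\qquad
\nu(k,l)=2^kq=(k+1)\,l\,2^{2k+l+1}.
\]
Note that $q\ge16$ and $k+l\le q/2$. A \emph{pattern} on a set $U$ is a
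pair $(P,Q)$ with $Q\subseteq P\subseteq U$ and $|P|\le l$. Its
\emph{support} is $P$, which may be empty. A set $Z\subseteq U$
\emph{matches} the pattern if $Z\cap P=Q$.

\begin{lemma}\label{lem:dense}
Let $U$ be a finite or infinite set with at least $q$ elements. Let a
family of subsets of $U$ that contains all finite subsets be partitioned
into at most $2^k$ classes. Then there are a class $\mathcal G$ and a set
$E\subseteq U$ with $|E|\le ml$ such that every pattern whose support is
disjoint from $E$ is matched by at least $q$ members of $\mathcal G$.
\end{lemma}

\begin{proof}
Suppose not. For each class $\mathcal G$ we can then choose a sequence of
$m$ patterns with pairwise disjoint supports, each matched by fewer than
$q$ members of $\mathcal G$. Indeed, we choose them one at a time, taking
for $E$ the union of the earlier supports. Let $W\subseteq U$ be a finite
set with $w\ge q$ elements that contains the supports chosen for all
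classes.

Fix a class $\mathcal G$. Fewer than $mq$ of its members match one of its
$m$ patterns. A uniformly random subset of $W$ matches each of these
patterns with probability at least $2^{-l}$, and these events are
independent because the supports are disjoint. The fraction of subsets of
$W$ that match none of them is therefore at most
\[
(1-2^{-l})^m\le e^{-(k+1)}\le 2^{-(k+1)}.
\]
Hence $\mathcal G$ contains fewer than $mq+2^{w-k-1}$ subsets of $W$.
Every subset of $W$ belongs to some class, so $2^w<2^kmq+2^{w-1}$. This
gives $2^w<2^{k+1}mq\le q^2\le 2^q$, which contradicts $w\ge q$.
\end{proof}

\section{$\TSTI$ Decides All $\UE$ Sentences}
\label{sec:main}

We now prove the conjecture. Fix a typed sentence $\varphi$ of the
form~(\ref{eq:phi}), and let $h$ be its highest type. Types above $h$ play
no role and are ignored. Section~\ref{sec:tables} defines the finite data
that replace the witnesses. Section~\ref{sec:rebuild} builds witnesses
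from the data, and Section~\ref{sec:extract} extracts the data from
arbitrary witnesses.

\subsection{Tables and Certificates}
\label{sec:tables}

A \emph{table} consists of the following.
\begin{enumerate}
\item A typed structure $C$ with domains $C_0,\ldots,C_h$, each of size at
  most $k$ and possibly empty. We write its membership as $\eps$. We
  require that distinct elements of the same positive type have different
  sets of $\eps$-members. We put $C_{-1}=C_{h+1}=\emptyset$.
\item Functions $d_i:\Pow(C_{i-1})\to\Pow(C_{i+1})$ for $0\le i\le h$.
\end{enumerate}
A typed structure $S$ \emph{obeys} the table if it has $C$ as a
substructure and
\[
\reg(u)=d_i(\tr(u))\qquad
\text{for all $i\le h$ and all $u\in S_i\setminus C_i$},
\]
where regions and traces are taken over $C$. We call the elements of
$S\setminus C$ \emph{new}. The structure $S$ need not satisfy any axioms,
and membership between new elements of consecutive types is unconstrained.

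A \emph{certificate} for $\varphi$ is a table together with a tuple
$\bar c$ from $C$, typed like $\bar x$, such that $\theta(\bar c,\bar u)$
holds in every $S$ that obeys the table, for every tuple $\bar u$ from $S$
typed like $\bar y$. The substructure of $S$ on $C$ and $\bar u$ also
obeys the table, and $\theta$ is quantifier-free. It is therefore enough
to check structures with at most $l$ new elements.

\subsection{From Tables to Sets}
\label{sec:rebuild}

Every table can be realized, as soon as there is room for its atoms.

\begin{lemma}\label{lem:rebuild}
Let $\M$ be a model of $\TSTz$ with at least $k$ atoms. For every table
there is an embedding $f$ of $C$ into $\M$ such that $\M$ obeys the table
when $C$ is identified with $f(C)$.
\end{lemma}

\begin{proof}
On $C_0$ let $f$ be any injection into $M_0$. Suppose that $f$ is defined
and injective on $C_0,\ldots,C_i$, where $i<h$. For $u\in M_i$ let
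$t(u)=\{a\in C_{i-1}\mid f(a)\in u\}$. For $c\in C_{i+1}$ define
\[
f(c)=\{f(b)\mid b\eps c\}\ \cup\
\{u\in M_i\setminus f(C_i)\mid c\in d_i(t(u))\}.
\]
This set exists in $\M$, because it is a Boolean combination of the sets
$\{f(b)\}$ for $b\in C_i$ and $B(f(a))$ for $a\in C_{i-1}$. For
$b\in C_i$ we have $f(b)\in f(c)$ if and only if $b\eps c$. Distinct
elements of $C_{i+1}$ have different $\eps$-members, so $f$ is injective
on $C_{i+1}$. Finally, an element $u\in M_i\setminus f(C_i)$ belongs to
$f(c)$ exactly when $c\in d_i(t(u))$, as required. At type $h$ there is
nothing to check, because $C_{h+1}$ is empty.
\end{proof}

\subsection{From Sets to Tables}
\label{sec:extract}

Arbitrary witnesses need not come from a table. However, we can find a
table that permits only those small configurations that already occur
around the given witnesses.

\begin{lemma}\label{lem:extract}
Let $\M$ be a model of $\TSTz$ with at least $\nu(k,l)$ atoms, and let
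$a_1,\ldots,a_k$ be elements of types at most $h$. There is a table such
that
\begin{enumerate}
\item $C$ is a substructure of $\M$ that contains $a_1,\ldots,a_k$, and
\item every structure that obeys the table and has at most $l$ new
  elements embeds into $\M$ by a map that is the identity on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Choice of $C$.} Any $n\ge1$ distinct sets can be told apart by their
intersections with at most $n-1$ elements. Indeed, as long as two of the
sets agree on the elements chosen so far, extensionality gives an element
on which they differ, and adding it increases the number of different
intersections. Let $C_h$ consist of the $a_j$ of type $h$. For
$i=h-1,\ldots,0$, let $C_i$ consist of the $a_j$ of type $i$ together with
at most $|C_{i+1}|$ elements of $M_i$ that tell apart the members of
$C_{i+1}$. By downward induction, $|C_i|$ is at most the number of $a_j$
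of type at least $i$. Hence $|C_i|\le k$.

\emph{Choice of the functions $d_i$.} The atoms fall into at most $2^k$
regions, and there are at least $2^kq$ atoms. Let $d_0(\emptyset)$ be a
region that contains at least $q$ of them.

Next let $1\le i\le h$ and $t\subseteq C_{i-1}$. Put
$U=M_{i-1}\setminus C_{i-1}$. This set has at least $2^kq-k\ge q$
elements. By extensionality, an element of $M_i$ with trace $t$ is
determined by its members in $U$. We may thus regard the elements with
trace $t$ as a family of subsets of $U$. The family contains every finite
$Z\subseteq U$, because $t\cup Z$ exists in $\M$. Partition it by region,
into at most $2^k$ classes. Lemma~\ref{lem:dense} gives a region, which we
take as $d_i(t)$, and an exceptional set $E_{i-1,t}\subseteq U$. Let
$E_{i-1}=\bigcup_t E_{i-1,t}$, and let $E_h=\emptyset$. Then
$|E_i|\le 2^kml=q/2$ for all $i$.

\emph{The embedding.} Let $S$ obey this table and have at most $l$ new
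elements. We extend the identity on $C$ to a map $g$ on $S$. We treat the
new elements one at a time in order of increasing type, and map each new
element of type $i$ outside $C_i\cup E_i$.

Let $u$ be the next new element, with type $i$ and trace $t$. Call
$v\in M_i$ a \emph{candidate} if $\tr(v)=t$, $\reg(v)=d_i(t)$, and
\[
g(u')\in v\iff u'\in u\qquad\text{for every new $u'$ of type $i-1$}.
\]
There are at least $q$ candidates. For $i=0$ this is the choice of
$d_0(\emptyset)$. For $i\ge1$ the displayed condition is a pattern on
$M_{i-1}\setminus C_{i-1}$ whose support avoids $E_{i-1}$, so it is the
choice of $d_i(t)$. At most $k+q/2+(l-1)<q$ candidates lie in
$C_i\cup E_i$ or have been used already. Let $g(u)$ be any other
candidate.

The map $g$ is injective. The displayed condition shows that it preserves
membership and non-membership between new elements. Since $g(u)$ has the
trace of $u$, the same holds for membership of elements of $C$ in new
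elements. Since $S$ obeys the table, $u$ and $g(u)$ both have region
$d_i(t)$, so the same holds for membership of new elements in elements of
$C$.
\end{proof}

Combining the two directions gives the main result.

\begin{theorem}\label{thm:main}
For a typed sentence $\varphi$ of the form~(\ref{eq:phi}), the following
are equivalent.
\begin{enumerate}
\item $\varphi$ holds in some model of $\TSTz$ with at least $\nu(k,l)$
  atoms.
\item $\varphi$ has a certificate.
\item $\varphi$ holds in every model of $\TSTz$ with at least $k$ atoms.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1\Rightarrow2)$ Let $\M\models\forall\bar y.\,\theta(\bar a,\bar y)$,
and take the table of Lemma~\ref{lem:extract} with $\bar c=\bar a$. Let
$S$ obey it and have at most $l$ new elements, and let $g$ embed $S$ into
$\M$ over $C$. For every $\bar u$ from $S$ we have
$\M\models\theta(\bar a,g(\bar u))$, and hence
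$S\models\theta(\bar a,\bar u)$.

$(2\Rightarrow3)$ By Lemma~\ref{lem:rebuild} the model obeys the table of
the certificate. It therefore satisfies
$\forall\bar y.\,\theta(f(\bar c),\bar y)$.

$(3\Rightarrow1)$ Use the iterated power sets of a set with $\nu(k,l)$
elements.
\end{proof}

\begin{corollary}\label{cor:main}
$\TSTI$ decides every typed $\UE$ sentence. The theory $\NFz$, and hence
$\NF$, decides every stratified $\UE$ sentence.
\end{corollary}

\begin{proof}
A model of $\TSTI$ is a model of $\TSTz$ with infinitely many atoms. By
Theorem~\ref{thm:main} it satisfies $\varphi$ exactly when $\varphi$ has a
certificate, and this does not depend on the model.

Now let $\varphi$ be a stratified $\EU$ sentence, and let $\varphi'$ be a
typed version of it. Given a model $\N$ of $\NFz$, take a copy of $\N$ at
every type, with the membership of $\N$ between consecutive copies. The
result is a model of $\TSTz$ with infinitely many atoms, and it satisfies
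$\varphi'$ exactly when $\N$ satisfies $\varphi$. So $\N\models\varphi$
if and only if $\varphi'$ has a certificate.
\end{proof}

\paragraph{Comparison with the Procedure for $\BAPA$.}
In \cite{KR} the sizes of the regions determine all expressible properties
of the sets, so any number of quantifiers can be eliminated. A table
retains less. The rebuilt witnesses may differ greatly from the original
ones, and they are only guaranteed to inherit the universal properties with
$l$ variables. This suffices for two blocks of quantifiers. The example of
linear orderability shows that Corollary~\ref{cor:main} does not extend to
three blocks for $\TSTI$.

\section{Complexity}
\label{sec:complexity}

Theorem~\ref{thm:main} reduces truth in infinite models to truth in one
finite model. The size of that model is a tower of exponentials whose
height grows with $h$. Searching for a certificate is much cheaper, and we
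show that it is optimal.

\subsection{A Nondeterministic Exponential Upper Bound}

A table is described by $O((h+1)k2^k)$ bits. To test whether it is a
certificate with a given $\bar c$, we enumerate the structures that consist
of $C$ and a tuple $\bar u$. Each $u_j$ is one of at most $k$ elements of
$C$ or one of at most $l$ new elements. It remains to choose the traces of
the new elements and the memberships between them, since the table then
determines their regions. This gives at most $(k+l)^l\,2^{kl+l^2}$ cases,
and in each case we evaluate $\theta$. The existence of a certificate can
therefore be tested in nondeterministic exponential time.

\subsection{Three Types as a Special Case}

The lower bound needs only types $0$, $1$ and $2$. We use a standard
problem.

\begin{fact}[\cite{Furer}; see also \cite{Papadimitriou}]
The following problem is NEXPTIME-complete. Given a finite set of tiles,
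horizontal and vertical compatibility relations, a tile $\tau_0$, and a
number $n$ in unary, decide whether the $2^n\times2^n$ square has a tiling
with $\tau_0$ at the origin.
\end{fact}

Given an instance, quantify existentially over atoms
$a_1,\ldots,a_n,b_1,\ldots,b_n$ and over one family $F_\tau$ of type~$2$
for each tile $\tau$. The \emph{position} of a set $y$ of type~$1$ is the
pair of numbers whose binary digits are the truth values of $a_i\in y$ and
of $b_i\in y$. State that the atoms are distinct and that, for all $y$ and
$z$ of type~$1$:
\begin{enumerate}
\item $y$ lies in exactly one $F_\tau$, and we call this $\tau$ its tile;
\item if $y$ and $z$ have the same position, they have the same tile;
\item if $y$ has position $(0,0)$, its tile is $\tau_0$;
\item if $z$ is immediately to the right of $y$, or immediately above $y$,
  their tiles are compatible in that direction.
\end{enumerate}
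Equality and successor of binary numbers have quantifier-free definitions
of polynomial size, so this is an $\EU$ sentence of polynomial size. If it
holds in a model of $\TSTz$, the witnesses define a tiling, because every
position is the position of a finite set. Conversely, a tiling gives
witnesses in every model with at least $2n$ atoms: each $F_\tau$ is a
Boolean combination of the sets $B(a_i)$ and $B(b_i)$.

The proof of Corollary~\ref{cor:main} transfers both bounds to stratified
sentences, because a stratification can be found in polynomial time.
Passing to negations, we obtain the following.

\begin{theorem}
The set of $\UE$ theorems of $\TSTI$ is coNEXPTIME-complete. So is the set
of stratified $\UE$ theorems of any consistent extension of $\NFz$, in
particular of $\NF$. Hardness holds already for three types and two
existential variables.
\end{theorem}

The threshold $\nu(k,l)$ must also be exponential in $k$. The sentence
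\[
\exists x_1^1\ldots x_k^1.\ \forall y^0\,z^0.\
\Bigl(\bigwedge_{i=1}^k (y\in x_i\Leftrightarrow z\in x_i)\Bigr)
\Rightarrow y=z
\]
holds exactly when there are at most $2^k$ atoms.

\section{Allowing Unstratified Sentences}
\label{sec:unstrat}

The theory $\NF$ does not decide all unstratified $\EU$ sentences. The
existence of a set $x=\{x\}$ is the standard example. In this section we
use tables to show that, over an $\omega$-model, permutations can make
true every $\EU$ sentence that $\NFz$ does not refute.

\subsection{Permutation Models and $\omega$-Models}
\label{sec:perm}

We recall some standard notions; see \cite{ForsterBook}. Let $\M$ be a
model of $\NF$, and let $\pi$ be a permutation of its universe whose graph
is a set of $\M$. The \emph{permutation model} $\M^\pi$ has the same
universe, with $u\in_\pi v$ defined as $u\in\pi(v)$.

\begin{fact}[\cite{Scott,Henson}]\label{fact:perm}
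Every permutation model of a model of $\NF$ is a model of $\NF$.
\end{fact}

In $\NF$ the natural number $n$ is the set of all sets with $n$ elements,
and $\Nat$ is the set of natural numbers. If $A$ has size $n$, then $Tn$
is the size of $\{\{a\}\mid a\in A\}$. The formula $n'=Tn$ is stratified,
with $n'$ one type above $n$. Rosser's \emph{Axiom of Counting}
\cite{Rosser} says, in one of its usual forms, that $Tn=n$ for all
$n\in\Nat$. Under this axiom we can raise or lower the type of any
occurrence of a variable that ranges over $\Nat$, by passing to a new
variable related to it by $T$. Such variables can then be ignored when we
check stratification. Parameters can always be ignored, since different
occurrences can be treated as different parameters.

An \emph{$\omega$-model} of $\NF$ is a model whose natural numbers are all
standard. It satisfies the Axiom of Counting, and arithmetical formulas
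have their true meaning in it. Holmes and Wilshaw \cite{HW} indicate how
their construction yields $\omega$-models. We keep the existence of such
models as an explicit hypothesis wherever it is needed.

\subsection{Regions in the Presence of Cycles}

Without types we cannot build an embedding from the bottom up, because
membership may have cycles and loops. We use a Ramsey property instead. A
\emph{graph} is a finite set with a binary relation $\to$, and it is
\emph{loopless} if the relation is irreflexive. An embedding of a graph
into an untyped structure is an injection $f$ such that $v\to v'$ holds
exactly when $f(v)\in f(v')$. The following is a labeled form of Folkman's
vertex coloring theorem \cite{Folkman}. The appendix gives a proof.

\begin{fact}\label{fact:folkman}
For every loopless graph $H$ with labeled vertices and every finite set of
colors, there is a loopless graph $G$ with the same set of labels such
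that every coloring of the vertices of $G$ admits an induced,
label-preserving copy of $H$ in which the color of a vertex depends only
on its label.
\end{fact}

Loops need a separate argument, since a coloring could record whether a
vertex has a loop. We make the loop at a set depend on the region of that
set, and then diagonalize.

\begin{lemma}\label{lem:cycles}
Let $C$ be a finite subset of a model $\N$ of $\NFz$. There is a function
$d:\Pow(C)\to\Pow(C)$ with the following property. For every graph $H$,
loops allowed, and every assignment of sets $t_v\subseteq C$ to its
vertices, there is an embedding $f$ of $H$ into $\N\setminus C$ with
$\tr(f(v))=t_v$ and $\reg(f(v))=d(t_v)$ for all $v$.
\end{lemma}

\begin{proof}
There are finitely many functions $d$. If each of them failed for some
graph and assignment, all of them would fail for the disjoint union of
these. It therefore suffices to find $d$ for one given $H$ and assignment.

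Let $H'$ have the vertices $(v,L)$, where $v\in H$ and
$L\subseteq\Pow(C)$ is a set of regions. Give $(v,L)$ the label $(t_v,L)$.
Put $(v,L)\to(v',L')$ when $v\ne v'$ and $v\to v'$. Let $G$ be the graph
that Fact~\ref{fact:folkman} gives for $H'$ and the set of colors
$\Pow(C)$. Write $(t_g,L_g)$ for the label of $g\in G$.

\emph{Realizing $G$.} Choose distinct elements $b_g\in\N\setminus C$ for
$g\in G$. Choose a finite set $P$ of further elements, so large that
$K=C\cup\{b_g\mid g\in G\}\cup P$ has fewer than $2^{|P|}$ elements.
Define
\begin{align*}
Y_g&=\bigcup_{g'\to g}B(b_{g'})\ \cup\
  \bigl(B(b_g)\cap\{u\mid\reg(u)\in L_g\}\bigr),\\
y_g&=(Y_g\setminus K)\cup t_g\cup\{b_g\}\cup Z_g,
\end{align*}
where $Z_g\subseteq P$ is chosen so that $y_g\notin K$. Such a choice is
possible because the $2^{|P|}$ choices give distinct sets. All these sets
exist in $\N$; in particular, $\{u\mid\reg(u)\in L_g\}$ is a Boolean
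combination of elements of $C$.

The set $y_g$ has trace $t_g$, and it contains $b_{g'}$ only for $g'=g$.
So the $y_g$ are distinct. Since $y_{g'}\notin K$, we have $y_{g'}\in y_g$
if and only if $y_{g'}\in Y_g$. As $G$ is loopless, it follows that
\begin{equation}\label{eq:loops}
y_{g'}\in y_g\iff g'\to g\quad(g'\ne g),
\qquad\quad
y_g\in y_g\iff\reg(y_g)\in L_g .
\end{equation}

\emph{Choosing $d$.} Color $g$ by $\reg(y_g)$, and take a copy of $H'$ as
in Fact~\ref{fact:folkman}. Let $y(v,L)$ be the set $y_g$ for the vertex
$g$ that plays the role of $(v,L)$. Its region depends only on the label,
so we can write it as $r(t_v,L)$. For each $t$ that occurs among the
$t_v$, let
\[
L^1_t=\{r(t,L)\mid L\subseteq\Pow(C),\ r(t,L)\notin L\},
\qquad d(t)=r(t,L^1_t).
\]
If $d(t)$ were not in $L^1_t$, the choice $L=L^1_t$ would put it there. So
$d(t)\in L^1_t$. By the definition of $L^1_t$, there is then a set $L^0_t$
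with $r(t,L^0_t)=d(t)\notin L^0_t$. For all other $t$ choose $d(t)$
arbitrarily.

Let $f(v)=y(v,L^1_{t_v})$ if $v\to v$, and let $f(v)=y(v,L^0_{t_v})$
otherwise. Then $f(v)$ lies outside $C$ and has trace $t_v$ and region
$d(t_v)$. By~(\ref{eq:loops}), $f$ is an embedding of $H$.
\end{proof}

\subsection{From Infinite Tables to Permutations}

In Lemma~\ref{lem:extract}, the process of adding elements to tell sets
apart stopped at type~$0$. Without types it need not stop. We therefore let
a whole countable model play the role of $C$. The arithmetized
completeness theorem supplies a suitable one.

\begin{fact}[see \cite{Kleene}]\label{fact:arith}
A consistent finite theory in the language $\{\in,=\}$ that has no finite
models has a model with domain $\omega$ and an arithmetical membership
relation.
\end{fact}

\begin{lemma}\label{lem:perm}
Let $\M$ be an $\omega$-model of $\NF$, and let $\N=(\omega,\eps)$ be a
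model of $\NFz$ with $\eps$ arithmetical. There is an embedding of $\N$
into a permutation model of $\M$ that preserves all universal formulas.
\end{lemma}

\begin{proof}
\emph{The table.} Write $[n]=\{0,\ldots,n-1\}$. Call a set $D$ of pairs of
subsets of $[n]$ \emph{good for $n$} if
\begin{enumerate}
\item every $t\subseteq[n]$ is the first component of a pair in $D$, and
\item every graph whose vertices are labeled by pairs from $D$ embeds into
  $\N\setminus[n]$ so that a vertex labeled $(t,r)$ goes to an element
  with trace $t$ and region $r$ over $[n]$.
\end{enumerate}
By Lemma~\ref{lem:cycles} there is a good set for every $n$. If $D$ is
good for $n+1$, then intersecting both components of all its pairs with
$[n]$ gives a set that is good for $n$. The good sets thus form an
infinite arithmetical tree with computably bounded finite levels. Let
$(D_n)_{n\in\omega}$ be its leftmost infinite branch. This branch is
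arithmetical, because at each step it takes the first child that has
descendants on all later levels.

For $t\subseteq\omega$, consider the binary tree whose $n$-th level
consists of the sets $r\subseteq[n]$ with $(t\cap[n],r)\in D_n$. Every
level is nonempty. Let $d(t)\subseteq\omega$ be its leftmost infinite
branch. Then ``$n\in d(t)$'' is expressed by one arithmetical formula with
the set parameter $t$, and
\begin{equation}\label{eq:branch}
(t\cap[n],\ d(t)\cap[n])\in D_n\qquad\text{for all $t$ and $n$}.
\end{equation}

\emph{The sets.} We now work in $\M$. For $n,j\in\omega$ let
$b_{n,j}=\{2^n3^j\}$. A positive natural number is not a singleton, so no
$b_{n,j}$ is a member of any $b_{n',j'}$. Put $a_n=b_{n,0}$ and
$X=\{a_n\mid n\in\omega\}$, and let $t(u)=\{i\mid a_i\in u\}$. As in
Lemma~\ref{lem:rebuild}, define
\[
A_{n,0}=\{a_i\mid i\eps n\}\ \cup\ \{u\notin X\mid n\in d(t(u))\}.
\]
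For $j\ge1$ let $A_{n,j}$ be the symmetric difference of $A_{n,0}$ and
$\{b_{0,j}\}$. These definitions are stratified apart from number
variables. By Section~\ref{sec:perm} the sets exist, and the relations
$u=b_{n,j}$ and $u=A_{n,j}$ may be used in further comprehensions.

We have $t(A_{n,j})=\{i\mid i\eps n\}$ and $t(b_{n,j})=\emptyset$. Since
$\N$ is extensional, the $A_{n,j}$ are pairwise distinct. Moreover, no
$A_{n,j}$ equals any $b_{n',j'}$. Comparing the values of $t$ shows this
unless $n$ is the empty set of $\N$. In that case $n$ belongs to the
region of no element of $\N$, so by~(\ref{eq:branch}) it belongs to no
$d(t)$. Then $A_{n,j}$ is $\emptyset$ or $\{b_{0,j}\}$, and neither of
these is of the form $b_{n',j'}$.

\emph{The permutation.} Let $\pi$ shift each of the disjoint sequences
\[
\cdots\mapsto b_{n,2}\mapsto b_{n,1}\mapsto b_{n,0}\mapsto
A_{n,0}\mapsto A_{n,1}\mapsto A_{n,2}\mapsto\cdots
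\]
and fix everything else. The graph of $\pi$ is a set of $\M$, again by
Section~\ref{sec:perm}. We have $\pi(a_n)=A_{n,0}$, and $t(\pi(u))=t(u)$
for every $u\notin X$. Hence, for all $i,n$ and all $u\notin X$,
\begin{equation}\label{eq:pi}
a_i\in_\pi a_n\Leftrightarrow i\eps n,\qquad
a_i\in_\pi u\Leftrightarrow i\in t(u),\qquad
u\in_\pi a_n\Leftrightarrow n\in d(t(u)).
\end{equation}
In particular, $n\mapsto a_n$ embeds $\N$ into $\M^\pi$.

\emph{Universal formulas.} Suppose that
$\N\models\forall\bar y.\,\theta(n_1,\ldots,n_k,\bar y)$ with $\theta$
quantifier-free, and let $\bar u$ be a tuple from $\M^\pi$. Choose $n$
larger than $n_1,\ldots,n_k$ and larger than every $i$ such that $a_i$
occurs in $\bar u$. The entries of $\bar u$ outside $X$ form a graph under
$\in_\pi$. Label each such entry $u$ by $(t(u)\cap[n],\,d(t(u))\cap[n])$.
By~(\ref{eq:branch}) the labels lie in $D_n$, so the graph embeds into
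$\N\setminus[n]$ with these traces and regions. Extend this embedding by
$a_i\mapsto i$ for $i<n$. By~(\ref{eq:pi}) the result embeds a
substructure of $\M^\pi$ that contains $a_{n_1},\ldots,a_{n_k}$ and
$\bar u$ into $\N$. Therefore
$\M^\pi\models\theta(a_{n_1},\ldots,a_{n_k},\bar u)$.
\end{proof}

\begin{theorem}\label{thm:unstrat}
Let $\M$ be an $\omega$-model of $\NF$. A $\UE$ sentence, stratified or
not, holds in all permutation models of $\M$ if and only if it is a
theorem of $\NFz$. In particular, if $\NF$ has an $\omega$-model, then
$\NF$ and $\NFz$ prove the same $\UE$ sentences.
\end{theorem}

\begin{proof}
Theorems of $\NFz$ hold in all permutation models by
Fact~\ref{fact:perm}. Suppose that $\NFz$ does not prove the $\UE$
sentence $\psi$. Fact~\ref{fact:arith} gives an arithmetical model of
$\NFz+\lnot\psi$. The embedding of Lemma~\ref{lem:perm} carries the
witnesses of $\lnot\psi$ to witnesses in a permutation model of $\M$. That
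model satisfies $\NF$, so $\NF$ does not prove $\psi$ either.
\end{proof}

\section{Relationship with the Axiom of Counting}
\label{sec:counting}

Part~(ii) of the conjecture in \cite{DFM} has to be read as a statement
about sentences that $\NF$ does not decide, since $\NF$ proves
$\exists x.\,x\in x$. Theorem~\ref{thm:unstrat} shows that every such
sentence can be falsified by a permutation of an $\omega$-model. The usual
permutation arguments, such as the one that produces a set $x=\{x\}$, work
over \emph{every} model of $\NF$. We show that this cannot be achieved in
general.

\begin{figure}[ht]
\[
\begin{array}{rl}
\chi:\quad \exists x\,e\,w.\ \forall y\,z\,u. &
 y\notin e\ \land\ e\notin x\ \land\ w\in x\ \land\
 (z\in y\in x\Rightarrow z\in x)\ \land\\[0.5ex]
 & (y\in x\Rightarrow y\notin y)\ \land\
   (u\in z\in y\in x\Rightarrow u\in y)\ \land\\[0.5ex]
 & (y\in x\land z\in x\Rightarrow y\in z\lor y=z\lor z\in y)
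\end{array}
\]
\caption{An $\EU$ Sentence that Implies the Axiom of Counting}
\label{fig:chi}
\end{figure}

The sentence $\chi$ in Figure~\ref{fig:chi} says that some nonempty
transitive set is strictly linearly ordered by membership and does not
contain the empty set.

\begin{lemma}\label{lem:chi}
A model $\M$ of $\NF$ has a permutation model satisfying $\chi$ if and
only if $\M$ satisfies the Axiom of Counting.
\end{lemma}

\begin{proof}
$(\Rightarrow)$ Let $x,e,w$ be witnesses in $\M^\pi$. We argue in $\M$.
Put $X=\pi(x)$. Then $X$ is nonempty, $\in_\pi$ is a strict linear order
on $X$, and $\pi(y)$ is the set of predecessors of $y$ for each $y\in X$.
Since $\pi(e)=\emptyset$ and $e\notin X$, the order has no least element.
For $y,z\in X$ we have $z\in_\pi y$ if and only if
$\pi(z)\subsetneq\pi(y)$. The latter condition is stratified with $y$ and
$z$ of the same type, so the order is a set. By stratified induction,
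every nonempty finite subset of $X$ has a least element. So $X$ is not
finite, and a second stratified induction shows that $X$ has a subset of
size $n$ for every $n\in\Nat$.

The function
\[
\{y\}\ \longmapsto\
\pi^{-1}\bigl(\{z\in X\mid\pi(z)\subsetneq\pi(y)\}\bigr)\qquad(y\in X)
\]
is a set, because its argument and its value both lie one type above $y$,
and $\pi$ and $X$ are parameters. Its value at $\{y\}$ is
$\pi^{-1}(\pi(y))=y$. Hence every $Z\subseteq X$ has the same size as
$\{\{y\}\mid y\in Z\}$. Taking $Z$ of size $n$ gives $Tn=n$.

$(\Leftarrow)$ For $n\in\Nat$ let $A_n=\{\{i\}\mid i\in\Nat,\ i>n\}$.
These sets are distinct, and none of them is a singleton. Let $\pi$
exchange $\{n\}$ and $A_n$ for every $n$, and fix everything else. By the
Axiom of Counting, $\pi$ is a set. It fixes
$x=\{\{n\}\mid n\in\Nat\}$ and $e=\emptyset$. The $\in_\pi$-members of
$\{n\}$ are exactly the sets $\{i\}$ with $i>n$. So $x$, $e$ and
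$w=\{0\}$ are witnesses for $\chi$ in $\M^\pi$.
\end{proof}

\begin{fact}[Orey \cite{Orey}]\label{fact:orey}
If $\NF$ is consistent, then it does not prove the Axiom of Counting.
\end{fact}

\begin{theorem}
Suppose that $\NF$ is consistent with the Axiom of Counting, as it is if
it has an $\omega$-model. Then $\NF$ does not decide the $\UE$ sentence
$\lnot\chi$, and yet $\NF$ has a model in which no permutation falsifies
$\lnot\chi$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:chi} and Fact~\ref{fact:perm}, a model of the Axiom of
Counting yields a model of $\NF+\chi$. By Fact~\ref{fact:orey} there is
also a model of $\NF$ in which that axiom fails. By Lemma~\ref{lem:chi},
this model and all its permutation models satisfy $\lnot\chi$.
\end{proof}

\section{Related Work}

\paragraph{Universal-Existential Sentences in $\TST$ and $\NF$.}
Hinnion \cite{Hinnion} embeds every finite binary structure into every
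model of $\NF$. Forster \cite{Forster87} extends this to countable
structures and studies the term model of $\NFz$. The use of the sets $B(b)$
to realize a graph in Lemma~\ref{lem:cycles} follows that tradition.

The closest work is \cite{DFM}. Besides the two special cases mentioned in
the introduction, it shows that an $\EU$ sentence that holds in a model of
$\TSTI$ holds in all sufficiently large finite models. The bound given
there depends on the types, and Theorem~\ref{thm:main} lowers it to $k$
atoms. The first step of Lemma~\ref{lem:extract}, closing the witnesses
downward under distinguishing elements, is taken from that proof. The
special cases in \cite{DFM} are proved by coloring elements according to
their relations with the parameters and comparing the sizes of the color
classes. What was missing in general was a way to pass from finite models
back to infinite ones. Lemmas~\ref{lem:dense}--\ref{lem:extract} supply
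it.

\paragraph{Venn Regions.}
The analysis of monadic formulas through Venn regions goes back to
L\"owenheim \cite{Loewenheim} and Skolem \cite{Skolem}. Feferman and
Vaught \cite{FV} treat algebras of sets with equicardinality. We follow the
form of the method in \cite{KR}, where set quantifiers are replaced by
quantifiers over data attached to regions. These results concern sets of
atoms and allow any number of quantifier alternations. Ours allow any
number of types and one alternation.

\paragraph{$\EU$ Sentences in Other Settings.}
In relational first-order logic, Ramsey \cite{Ramsey} showed that an $\EU$
sentence with a sufficiently large model has models of all larger sizes,
and Lewis \cite{Lewis} showed that satisfiability of such sentences is
NEXPTIME-complete. There one may choose the relations freely, whereas here
the model fixes membership and only the witnesses can be chosen. Omodeo
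and Policriti \cite{OP} prove decidability of $\EU$ sentences over
well-founded sets. Cantone and Nicolosi Asmundo \cite{CN3,CN4} decide
languages with three and four levels and restricted quantifiers.
Parlamento and Policriti \cite{PP} discovered that an $\EU$ sentence can
force a set to be infinite. The sentence $\chi$ combines this phenomenon
with the standard argument that, in $\NF$, the singleton map restricted to
a von Neumann ordinal is a set. Permutation models were brought to $\NF$
by Scott \cite{Scott} and developed by Henson \cite{Henson}.

\paragraph{Combinatorial Tools.}
Lemma~\ref{lem:dense} is an elementary instance of a known principle: a
dense subset of a Boolean cube looks unconstrained on small sets of
coordinates once a few coordinates are discarded. Stronger versions are
used in complexity theory \cite{GSV}. The bound of $n-1$ distinguishing
elements for $n$ sets is Bondy's theorem \cite{Bondy}. The last step of
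Lemma~\ref{lem:cycles} is the diagonal argument of Cantor and Russell.

\section{Conclusion}

We have shown that the witnesses of a typed $\EU$ sentence can be replaced
by a finite table that assigns Venn regions to traces. It follows that
$\TSTI$ decides every $\UE$ sentence, that $\NF$ decides every stratified
one, and that the decision problem is coNEXPTIME-complete. For
unstratified $\UE$ sentences, permutations of an $\omega$-model establish
every true independence result, while permutations of an arbitrary model
need not. Two questions remain open here: whether every $\UE$ sentence
that is consistent with $\NF$ can be made true by a permutation, and
whether the unstratified $\UE$ theorems of $\NFz$ form a decidable set.

\appendix
\section{Appendix: Coloring the Vertices of Labeled Graphs}

We prove Fact~\ref{fact:folkman} by the usual substitution argument. For a
loopless labeled graph $H$ and a label $\lambda$, form $H*\lambda$ by
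replacing each vertex $v$ with label $\lambda$ by a block $H_v$ that is a
labeled copy of all of $H$. Every other vertex is a block by itself.
Vertices in different blocks are related as the corresponding vertices of
$H$ are.

Color $H*\lambda$ red and blue. We claim that it contains an induced,
label-preserving copy of $H$ in which all vertices with label $\lambda$
have the same color. If in some $H_v$ all these vertices are red, take
$H_v$. Otherwise choose a blue vertex with label $\lambda$ in every $H_v$,
and take the chosen vertices together with the vertices that were not
replaced.

Now list all pairs of a label and a color as
$(\lambda_1,j_1),\ldots,(\lambda_s,j_s)$. Let $H_0=H$ and
$H_i=H_{i-1}*\lambda_i$, and put $G=H_s$. Given a coloring of $G$, apply
the claim for $i=s,\ldots,1$, calling a vertex red if it has color $j_i$.
Step $i$ finds, inside the current copy of $H_i$, a copy of $H_{i-1}$ in
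which the vertices with label $\lambda_i$ either all have color $j_i$ or
all lack it. This property passes to the later copies. In the final copy of
$H$, vertices with the same label therefore have the same color.

\end{document}
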